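# A short proof of the Goldmakher–Martin–Péringuey refinements of Artin's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assuming GRH, Goldmakher, Martin and Péringuey found the generating functions of three statistics comparing $p-1$ with the order of a rational number $a$ modulo $p$. We give one short proof of all three formulas, for every $a\ne0,\pm1$ and with the same error term. It uses no inclusion–exclusion, no Kummer theory and no formula for the degrees of the fields $\mathbb Q(\zeta_m,a^{1/n})$. A commutator determines the relevant Galois group, one application of Chebotarev's theorem gives the main term, and one linear congruence gives all the Euler factors and correction factors.

## 1. Introduction

### The theorem

Fix $a\in\mathbb Q\setminus\{0,\pm1\}$. The letters $p,q$ denote primes, and $p$ always satisfies $v_p(a)=0$. Put $I_p=(p-1)/\operatorname{ord}_p(a)$. Implied constants depend only on $a$. We write $\mathbf 1(\cdot)$ for an indicator and set $0^0=1$.

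Write $a=(-1)^\epsilon b^h$, where $\epsilon\in\{0,1\}$, $h\ge1$, and $b>0$ is a rational number that is not a perfect power. Write the discriminant of $\mathbb Q(\sqrt b)$ as $D=2^d\gamma$ with $\gamma$ odd, so that $d\in\{0,2,3\}$. Put $e=v_2(h)$ and

$$
s=\begin{cases}e+1&\text{if }\epsilon=1\text{ and }d=e+2,\\ \max(e+1+\epsilon,\ d)&\text{otherwise,}\end{cases}
$$

$$
S_q(z)=\sum_{k\ge1}\frac{(q^k,h)}{q^k\varphi(q^k)}\,z^{k-1},\qquad T(z)=\epsilon\sum_{k=1}^{e}2^{-k}z^{k-1}.
$$

**Theorem 1** ([GMP, Theorems 5.4, 5.7 and 5.9]). *Assume GRH. Take $\xi_p,\mu_q,\theta,c$ from one row of the following table, and put $A_q=1+(z-1)\mu_q$.*

| Row | $\xi_p$ | $\mu_q$ | $\theta$ | $c$ |
|---|---|---|---|---|
| 1 | $\omega(I_p)$ | $S_q(0)$ | $T(0)$ | $\frac12\mathbf 1(s=1)$ |
| 2 | $\Omega(I_p)$ | $S_q(z)$ | $T(z)$ | $2^{e+1}(z/4)^{s-1}/(4-z)$ |
| 3 | $\omega(p-1)-\omega(\operatorname{ord}_p(a))$ | $(1-\frac1q)S_q(1)$ | $T(1)$ | $2^e4^{1-s}\bigl(\frac13-\mathbf 1(s>e+1)\bigr)$ |

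*Then, uniformly for $x\ge3$ and $|z|\le1$,*

$$
\frac1{\pi(x)}\sum_{p\le x}z^{\xi_p}=M(z)+O\!\left(\frac{\log\log x}{\log x}\right),
$$

*where*

$$
M(z)=\bigl(A_2-(z-1)\theta\bigr)\prod_{q>2}A_q+(z-1)\,c\prod_{q\mid\gamma}(A_q-1)\prod_{q\nmid2\gamma}A_q. \tag{1}
$$

The proof occupies Sections 2–4. Section 5 expands (1) into the formulas printed in [GMP]. The case $h=1$ gives the three main theorems of their introduction.

### Earlier work

Hooley [H] proved Artin's conjecture under GRH; this is the case $z=0$ of rows 1 and 2.

The proof in [GMP] extends Hooley's method. It develops two inclusion–exclusion schemes, generalizes a lemma of Schinzel, and computes $[\mathbb Q(\zeta_{m\ell},a^{1/\ell}):\mathbb Q]$ case by case. It then bounds the tails of three series involving these degrees and evaluates each series separately. I know of no other proof of the full theorem.

The shortest earlier route I know to the main terms in rows 1 and 2 combines three papers.

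- Felix and Murty [FM], following Pappalardi [P], express the mean of a function of $I_p$ as a series involving Kummer degrees.
- Lenstra, Moree and Stevenhagen [LMS] describe the Galois group of the radical tower as the kernel of a quadratic character, using Kummer theory and Schinzel's theorem on abelian binomials. They obtain correction factors as character sums.
- Akbary and Fakhari [AF] use this description to write such series as sums of two Euler products.

As stated, that route treats integer $a$ and gives an error $O((\log x)^{-1+\delta})$ for each $\delta>0$. It does not cover row 3, whose statistic is not a function of $I_p$.

### What is new

The contribution is the proof, which is simpler than both routes in three ways.

1. **No series of degrees occurs.** We replace $I_p$ by $\gcd(I_p,L)$ for a suitable $L$ and apply Chebotarev's theorem to one bounded class function. This removes Möbius inversion and the accompanying divisor-sum estimates. It also gives the same error term for every bounded function of $I_p$ and $p\bmod I_p^2$ (Theorem 2).
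2. **The Galois group comes from a commutator with complex conjugation.** This replaces Kummer theory and Schinzel's results (Lemma 1).
3. **The sign and exponent of $a$ enter through one linear form.** A single congruence then gives the local factors for all $a$ and all three statistics (Lemma 4).

Several ideas are borrowed, although we prove what we use. The statement of Lemma 1 is a finite form of [LMS, Theorem 2.9], and the weight "one plus a character" also comes from [LMS]. The commutator is the device behind Sah's lemma in group cohomology. Lemma 3 is Hooley's three-range argument. The integer $s$ appears in [AF] as $\ell(2)$.

### Results used without proof

Besides basic algebraic number theory, we use the following.

**Chebotarev's theorem under GRH** ([LO]; [S, Théorème 4]). Let $K/\mathbb Q$ be Galois with group $G$ and discriminant $d_K$, and assume GRH for $\zeta_K$. For a conjugacy class $C$ and $x\ge2$, the number of unramified primes up to $x$ with Frobenius in $C$ is

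$$
\frac{|C|}{|G|}\Bigl(\operatorname{Li}(x)+O\bigl(\sqrt x\,(\log|d_K|+|G|\log x)\bigr)\Bigr),
$$

with an absolute implied constant.

**Classical prime estimates.** We use the Brun–Titchmarsh bound $\pi(x;n,1)\ll x/(\varphi(n)\log(x/n))$ for $n<x$, Chebyshev's bound $\operatorname{lcm}\{n:n\le y\}\le\exp(2y)$, and Mertens's formula $\sum_{q^k\le y}q^{-k}=\log\log y+\text{const}+O(1/\log y)$.

**The quadratic character.** Put $\zeta_n=\exp(2\pi i/n)$. Then $\sqrt b\in\mathbb Q(\zeta_D)$, and the automorphism $\zeta_D\mapsto\zeta_D^u$ multiplies $\sqrt b$ by

$$
\chi(u)=\chi_2(u)\prod_{q\mid\gamma}\Bigl(\frac uq\Bigr),
$$

where $\chi_2$ is a real character of conductor $2^d$.

We need GRH only for the fields $\mathbb Q(\zeta_N,b^{1/N})$. Such a field lies in the Galois field $\mathbb Q(\zeta_\ell,a^{1/\ell})$ with $\ell=2hN$. By the Aramata–Brauer theorem ($\zeta_{K'}/\zeta_K$ is entire when $K'/K$ is Galois), our hypothesis therefore follows from that of [GMP].

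## 2. A model for the index

Choose $(u,t)$ at random, with respect to Haar probability measure, in

$$
\widehat{\mathbb Z}^\times\times\widehat{\mathbb Z}=\prod_q\bigl(\mathbb Z_q^\times\times\mathbb Z_q\bigr).
$$

Thus $(u,t)\bmod N$ is uniform on $(\mathbb Z/N)^\times\times\mathbb Z/N$, and the components at different primes are independent. Define

$$
w=ht+\epsilon\,\frac{u-1}2,\qquad W=1+(-1)^t\chi(u).
$$

Let $B_n$ be the event that $n$ divides both $u-1$ and $w$. It depends only on $(u,t)\bmod 2n$. For fixed $u$, the condition $n\mid w$ has at most $h$ solutions $t\bmod n$. Hence

$$
\mathbb P(B_n)\le\frac h{n\varphi(n)}\le\frac{2h}{n^2}\qquad\text{for prime powers }n. \tag{2}
$$

These bounds have a finite sum. So almost surely $u-1$ and $w$ have a greatest common divisor $I\in\mathbb N$, and $B_n$ is the event $n\mid I$. We will show that $(I_p,p)$ is distributed like $(I,u)$ weighted by $W$.

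Let $N$ be a multiple of $2D$. Let $K=\mathbb Q(\zeta_N,b^{1/N})$, taking positive real roots of $b$, and let $G=\operatorname{Gal}(K/\mathbb Q)$. Identify $\sigma\in G$ with the pair $(u,t)\bmod N$ defined by

$$
\sigma(\zeta_N)=\zeta_N^u,\qquad\sigma(b^{1/N})=\zeta_N^t\,b^{1/N}.
$$

**Lemma 1.** *We have $G=\{(u,t):(-1)^t=\chi(u)\}$. Consequently, if $f$ is a function of $(u,t)\bmod N$, its average over $G$ is $\mathbb E[Wf]$.*

*Proof.* The element $\sigma=(u,t)$ permutes the roots $\zeta_N^jb^{1/N}$ by $j\mapsto uj+t$. Computing $\sigma(\sqrt b)$ in two ways gives $(-1)^t=\chi(u)$. Every unit $u$ occurs, because the cyclotomic polynomial is irreducible. It remains to show that $G$ contains all even translations.

Complex conjugation is $\rho:j\mapsto-j$, and

$$
\sigma\rho\sigma^{-1}\rho:\ j\mapsto j+2t.
$$

The values of $t$ that occur generate $\mathbb Z/N$. Otherwise some prime $q\mid N$ would divide all of them, so $b^{1/q}$ would be fixed by $G$ and hence rational. These commutators therefore generate all even translations.

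Finally, $G$ contains half of all pairs, and $W$ equals $2$ on $G$ and $0$ elsewhere. ∎

Let $R$ be the product of the numerator and denominator of $b$. The different of $\mathbb Q(\zeta_N)$ divides $N$. At each prime of that field, one of the generators $\beta=b^{\pm1/N}$ of $K$ is integral. So locally the different of $K/\mathbb Q(\zeta_N)$ divides $N\beta^{N-1}$, which divides $NR$. It follows that

$$
d_K\ \text{ divides }\ (N^2R)^{|G|}. \tag{3}
$$

In particular, each $p\nmid NR$ is unramified in $K$. Let $\sigma_p$ be its Frobenius at a prime $\mathfrak p$ above $p$. The first coordinate of $\sigma_p$ is $u\equiv p\pmod N$.

**Lemma 2.** *Suppose $2n\mid N$. The elements of $G$ satisfying $B_n$ form a normal subgroup. For $p\nmid NR$, the element $\sigma_p$ satisfies $B_n$ if and only if $n\mid I_p$.*

*Proof.* The number $\alpha=\zeta_{2n}^{\epsilon}b^{h/n}$ satisfies $\alpha^n=a$ and $\sigma(\alpha)=\zeta_n^w\alpha$. So $B_n$ says that $\sigma$ fixes $\mathbb Q(\zeta_n,\alpha)$, which is the splitting field of $X^n-a$. This proves the first claim.

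Both conditions in the second claim require $n\mid p-1$. When this holds, for $\sigma=\sigma_p$ we have

$$
a^{(p-1)/n}=\alpha^{p-1}\equiv\zeta_n^w\pmod{\mathfrak p}.
$$

The left side is $1$ modulo $\mathfrak p$ exactly when $n\mid I_p$. Since $p\nmid n$, the right side is $1$ exactly when $n\mid w$. ∎

Now let $f$ be a function of $(u,t)\bmod N$ that is a class function on $G$. For $N\le x$, Chebotarev's theorem, Lemma 1 and (3) give

$$
\sum_{p\le x,\ p\nmid NR}f(\sigma_p)=\operatorname{Li}(x)\,\mathbb E[Wf]+O\Bigl(\sqrt x\log x\sum_{\sigma\in G}|f(\sigma)|\Bigr). \tag{4}
$$

Only $O(\log x)$ primes divide $NR$. Their contribution is absorbed in the error terms, here and below.

## 3. The primes follow the model

**Theorem 2.** *Assume GRH. Let $\Phi(n,u)$ be a function of $n\in\mathbb N$ and $u\bmod n^2$, with $|\Phi|\le1$. Then, uniformly in $\Phi$ and $x\ge3$,*

$$
\frac1{\pi(x)}\sum_{p\le x}\Phi(I_p,p)=\mathbb E[W\,\Phi(I,u)]+O\!\left(\frac{\log\log x}{\log x}\right).
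$$

We may assume that $x$ is large. Put

$$
y=\tfrac1{20}\log x,\qquad L=\operatorname{lcm}\{n:n\le y\}\le x^{1/10}.
$$

**Lemma 3.** *Under GRH, the number of $p\le x$ with $I_p\nmid L$ is $O(x\log\log x/\log^2x)$.*

*Proof.* For each such $p$, some prime power $n>y$ divides $I_p$. We consider three ranges of $n$.

*The range $y<n\le\sqrt x/\log^3x$.* Apply (4) with $N=2Dn$ and $f=\mathbf 1(B_n)$. By (2), we have $\sum_\sigma|f(\sigma)|\le N^2\,\mathbb P(B_n)\ll1$. Lemma 2 then gives

$$
\#\{p\le x:n\mid I_p\}\ll\frac x{n^2\log x}+\sqrt x\log x.
$$

The sum over this range is $O(x/\log^2x)$.

*The range $\sqrt x/\log^3x<n\le\sqrt x\log x$.* Since $p\equiv1\pmod n$, Brun–Titchmarsh allows $O(x/(n\log x))$ primes for each $n$. By Mertens's formula, the sum of $1/n$ over prime powers in this range is $O(\log\log x/\log x)$.

*The range $n>\sqrt x\log x$.* Here $m=\operatorname{ord}_p(a)$ is less than $\sqrt x/\log x$, and $p$ divides the numerator of $a^m-1$. That numerator is nonzero and has $O(m)$ prime factors. Summing over $m$ gives $O(x/\log^2x)$ primes. ∎

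*Proof of Theorem 2.* Take $N=2DL^2$. Let $I^*$ be the largest divisor $n$ of $L$ for which $B_n$ holds, and put $f=\Phi(I^*,u)$. Then $f$ depends only on $(u,t)\bmod N$. By Lemma 2, and because conjugation preserves $u$, it is a class function on $G$, with

$$
f(\sigma_p)=\Phi(\gcd(I_p,L),\,p).
$$

Apply (4). Since $|G|\le N^2\ll x^{2/5}$, the error is $O(x^{9/10}\log x)$.

On the left side of (4), we have $f(\sigma_p)=\Phi(I_p,p)$ except for the primes counted in Lemma 3. On the right side, $f=\Phi(I,u)$ unless $I\nmid L$. By (2), that event has probability at most $\sum_{n>y}2h/n^2\ll1/\log x$. Dividing by $\pi(x)=\operatorname{Li}(x)+O(x/\log^2x)$ finishes the proof. ∎

## 4. The Euler product

In rows 1, 2 and 3 respectively, define

$$
\xi(n,u)=\omega(n),\qquad\Omega(n),\qquad\#\{q\mid n:\ u\not\equiv1\ (\mathrm{mod}\ qn)\}.
$$

Then $\xi_p=\xi(I_p,p)$. In row 3, both sides count the primes that divide $I_p$ but not $(p-1)/I_p$. Apply Theorem 2 with $\Phi=z^{\xi}$. To prove Theorem 1, it remains to show that

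$$
\mathbb E[Wz^{\xi(I,u)}]=M(z).
$$

For a prime $q$ and $1\le k\le m$, put

$$
Y_{k,m}=\mathbf 1(q^k\mid w\ \text{ and }\ q^m\mid u-1).
$$

Separating the contribution of each prime to $\xi$ gives $z^{\xi(I,u)}=\prod_q\bigl(1+(z-1)g_q\bigr)$, where in the three rows

$$
g_q=Y_{1,1},\qquad g_q=\sum_{k\ge1}z^{k-1}Y_{k,k},\qquad g_q=\sum_{k\ge1}(Y_{k,k}-Y_{k,k+1}). \tag{5}
$$

The second formula is the geometric sum for $z^{v_q(I)}-1$. The third detects the condition $v_q(I)=v_q(u-1)\ge1$.

The factor at $q$ depends only on the $q$-component of $(u,t)$ and has modulus at most $1$. Moreover,

$$
W=1+(-1)^t\chi_2(u)\prod_{q\mid\gamma}\Bigl(\frac uq\Bigr).
$$

The sign $(-1)^t\chi_2(u)$ depends only on the $2$-component and has mean zero. For $q\mid\gamma$, the sign $(\frac uq)$ has mean zero and equals $1$ wherever $g_q\ne0$. Independence and bounded convergence therefore give

$$
\begin{aligned}
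\mathbb E[Wz^{\xi(I,u)}]={}&\prod_q\bigl(1+(z-1)\mathbb Eg_q\bigr)\\
&+(z-1)\,\mathbb E[(-1)^t\chi_2(u)g_2]\prod_{q\mid\gamma}\bigl((z-1)\mathbb Eg_q\bigr)\prod_{q\nmid2\gamma}\bigl(1+(z-1)\mathbb Eg_q\bigr).
\end{aligned}
$$

This is (1), provided that

$$
\mathbb Eg_q=\mu_q-\theta\,\mathbf 1(q=2)\qquad\text{and}\qquad\mathbb E[(-1)^t\chi_2(u)g_2]=c. \tag{6}
$$

Both identities follow from the next lemma.

**Lemma 4.** *For $1\le k\le m$,*

$$
\mathbb EY_{k,m}=\frac{(q^k,h)}{q^k\varphi(q^m)}-\epsilon\,2^{-k}\,\mathbf 1(q=2,\ m=k\le e). \tag{7}
$$

*For $q=2$, we also have*

$$
\mathbb E[(-1)^t\chi_2(u)Y_{k,m}]=2^{e+1-k-m}\,\mathbf 1(k>e,\ m\ge s). \tag{8}
$$

*Proof.* Work in $\mathbb Z_q$. The group $U_m=1+q^m\mathbb Z_q$ has measure $1/\varphi(q^m)$ in $\mathbb Z_q^\times$. We have $Y_{k,m}=1$ exactly when $u\in U_m$ and

$$
ht\equiv-\epsilon\,\frac{u-1}2\pmod{q^k}. \tag{9}
$$

Suppose first that $q=2$ and $k\le e$. Then (9) does not involve $t$, so averaging over $t$ gives $0$ in (8). The congruence holds throughout $U_m$ unless $\epsilon=1$ and $m=k$. In that case it excludes exactly $U_k\setminus U_{k+1}$, which has measure $2^{-k}$. This gives (7).

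In every other case, $(q^k,h)$ divides $(u-1)/2$ for all $u\in U_m$. The solutions $t$ of (9) then form one class modulo $q^k/(q^k,h)$, which again gives (7).

It remains to prove (8) for $k>e$. Dividing (9) by $2^e$ shows that every solution satisfies $(-1)^t=\lambda(u)^\epsilon$, where

$$
\lambda(u)=(-1)^{(u-1)/2^{e+1}}
$$

is the character of $U_{e+1}$ with kernel $U_{e+2}$. So the left side of (8) is

$$
2^{e-k}\int_{U_m}\chi_2(u)\lambda(u)^\epsilon\,du.
$$

The integral is $2^{1-m}$ if $\chi_2=\lambda^\epsilon$ on $U_m$, and is $0$ otherwise. The two characters are both trivial on $U_m$ exactly when $m\ge\max(d,e+1+\epsilon)$. They are equal and nontrivial exactly when $\epsilon=1$, $m=e+1$ and $d=e+2$. Thus they agree exactly when $m\ge s$. ∎

*End of the proof of Theorem 1.* We insert Lemma 4 into (5), noting that $s>e$.

In row 2, formula (7) gives $\mathbb Eg_q=S_q(z)-T(z)\mathbf 1(q=2)$. Formula (8) gives

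$$
\mathbb E[(-1)^t\chi_2(u)g_2]=\sum_{k\ge s}2^{e+1-2k}z^{k-1}=\frac{2^{e+1}(z/4)^{s-1}}{4-z}.
$$

The function $g_q$ of row 1 is that of row 2 at $z=0$. Since $s=1$ forces $e=0$, this gives the entries of row 1.

In row 3, formula (7) and $\varphi(q^{k+1})=q\varphi(q^k)$ give $\mathbb Eg_q=(1-\frac1q)S_q(1)-T(1)\mathbf 1(q=2)$. In the twisted mean, each $k\ge s$ contributes $2^{e-2k}$ by (8). The only other contribution comes from $-Y_{s-1,s}$, when $s-1>e$. Hence

$$
\mathbb E[(-1)^t\chi_2(u)g_2]=\sum_{k\ge s}2^{e-2k}-2^{e+2-2s}\,\mathbf 1(s>e+1)=2^e4^{1-s}\Bigl(\frac13-\mathbf 1(s>e+1)\Bigr).
$$

This proves (6) in all three rows. ∎

## 5. Agreement with the formulas of [GMP]

This section only translates notation. Put $\nu=v_q(h)$. Splitting the series $S_q$ at $k=\nu$ and summing the two geometric series gives

$$
S_q(z)=\frac q{(q-1)(q-z)}\left(1-\frac{q(q-1)}{q^2-z}\Bigl(\frac zq\Bigr)^{\nu}\right). \tag{10}
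$$

Let $A_q^\circ$ be the value of $A_q$ at $\nu=0$. In the three rows it equals

$$
1+\frac{z-1}{q(q-1)},\qquad1+\frac{q(z-1)}{(q-1)(q^2-z)},\qquad1+\frac{z-1}{q^2-1}.
$$

These are the Euler factors of [GMP]. Formula (1) becomes $M=FH\prod_qA_q^\circ$, where

$$
H=\prod_{q\mid h}\frac{A_q}{A_q^\circ},\qquad J=\prod_{q\mid\gamma}\frac{A_q-1}{A_q},\qquad F=1+\frac{z-1}{A_2}\,(cJ-\theta).
$$

Apparent singularities of this product in $|z|\le1$ are removable, by (1). In [GMP], $b_0$ denotes the squarefree part of $b$. The cases $b_0\equiv1,3,2\pmod4$ correspond to $d=0,2,3$, and their $\gamma$ is ours.

**Row 1.** For $q\mid h$ we have $A_q/A_q^\circ=q(q+z-2)/(q^2-q+z-1)$.

If $h$ is even, then $c=0$, $A_2=z$ and $\theta=\epsilon/2$. In [GMP] the factor $A_2/A_2^\circ=2z/(z+1)$ is moved from $H$ into $F$. The result is $2z/(z+1)$ for $a>0$ and $1$ for $a<0$.

If $h$ is odd, then $\theta=0$, and $s=1$ exactly when $\operatorname{sgn}(a)b_0\equiv1\pmod4$. In that case

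$$
F=1+\prod_{q\mid2b_0,\ q\nmid h}\frac{z-1}{q^2-q+z-1}\prod_{q\mid(b_0,h)}\frac{z-1}{q+z-2},
$$

and otherwise $F=1$. This is their Definition 5.3.

**Rows 2 and 3.** Put

$$
P_q=q^4-2q^3+2qz-z^2-(z-1)(q-1)z^\nu q^{2-\nu}.
$$

In row 2, formula (10) and the definition of $T$ give

$$
A_q=\frac{P_q}{(q-1)(q-z)(q^2-z)},\qquad\theta=\epsilon\,\frac{1-(z/2)^e}{2-z},
$$

$$
\frac{A_q-1}{A_q}=\frac{(z-1)\bigl(q^3-qz-(q-1)z^\nu q^{2-\nu}\bigr)}{P_q}.
$$

In row 3 they give

$$
A_q=1+(z-1)\frac{q+1-q^{1-\nu}}{q^2-1},\qquad\theta=\epsilon(1-2^{-e}).
$$

Thus $H$ and $J$ agree, factor by factor, with the functions $H_h(z)$ and $I_h(\gamma,z)$ of their Definitions 5.6 and 5.8. For $J$ this is immediate when $\nu\ge1$. When $\nu=0$, their factor and ours both reduce to $q(z-1)/(q^3-q^2-q+z)$ in row 2, and to $(z-1)/(q^2+z-2)$ in row 3.

Finally, put $\tau^\Omega=(4-z)c$ in row 2 and $\tau^{\omega-}=3c$ in row 3. The definition of $s$ gives the following values of $(s,\tau^\Omega,\tau^{\omega-})$.

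| $(d,e)$ | $a>0$ | $a<0$ |
|---|---|---|
| $(2,0)$ | $(2,\ z/2,\ -1/2)$ | $(1,\ 2,\ 1)$ |
| $(3,0)$ | $(3,\ z^2/8,\ -1/8)$ | $(3,\ z^2/8,\ -1/8)$ |
| $(3,1)$ | $(3,\ z^2/4,\ -1/4)$ | $(2,\ z,\ 1/2)$ |
| all others | $(e+1,\ 2(z/2)^e,\ 2^{-e})$ | $(e+2,\ (z/2)^{e+1},\ -2^{-e-1})$ |

These are their sixteen values of $\tau_\pm^\Omega$ and $\tau_\pm^{\omega-}$. Hence $F$ equals their $F_a^\Omega(h,z)$ in row 2 and their $F_a^{\omega-}(h,z)$ in row 3. Theorem 1 is therefore exactly Theorems 5.4, 5.7 and 5.9 of [GMP].

## References

[AF] A. Akbary and M. Fakhari, *Constants for Artin-like problems in Kummer and division fields*, arXiv:2211.13913.

[FM] A. T. Felix and M. R. Murty, *A problem of Fomenko's related to Artin's conjecture*, Int. J. Number Theory 8 (2012), 1687–1723.

[GMP] L. Goldmakher, G. Martin and P. Péringuey, *Refinements of Artin's primitive root conjecture*, arXiv:2502.19601.

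[H] C. Hooley, *On Artin's conjecture*, J. Reine Angew. Math. 225 (1967), 209–220.

[LMS] H. W. Lenstra, Jr., P. Moree and P. Stevenhagen, *Character sums for primitive root densities*, Math. Proc. Cambridge Philos. Soc. 157 (2014), 489–511; arXiv:1112.4816.

[LO] J. C. Lagarias and A. M. Odlyzko, *Effective versions of the Chebotarev density theorem*, in *Algebraic Number Fields* (A. Fröhlich, ed.), Academic Press, 1977, 409–464.

[P] F. Pappalardi, *On Hooley's theorem with weights*, Rend. Sem. Mat. Univ. Politec. Torino 53 (1995), 375–388.

[S] J.-P. Serre, *Quelques applications du théorème de densité de Chebotarev*, Publ. Math. IHÉS 54 (1981), 123–201.
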